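\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{otherthm}{Theorem}
\renewcommand{\theotherthm}{\Alph{otherthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title[Anosov flows in dimensions divisible by four]{Non-algebraic Anosov flows in dimensions divisible by four}
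\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every multiple $n\neq 8$ of four we construct an Anosov flow on a closed $n$-manifold which is not orbit equivalent to a suspension. Such flows were known for $n\equiv 4 \pmod 8$. The dimensions $16,24,32,\dots$ are new, and the generalized Verjovsky conjecture fails in each of them.\\
The flows live on flat torus bundles over the four-dimensional flows of Fenley, Mann and Potrie. We determine which tori $\T^d$ occur as fibers: exactly those with $d=8,12,16,20,\dots$. The main step is an action of a closed hyperbolic $3$-manifold group on $\T^{12}$ by Anosov automorphisms.
\end{abstract}
\maketitle

\section{Introduction}

This article deals with the existence of non-algebraic Anosov flows on manifolds of even dimension. A smooth flow $\psi^t$ without fixed points on a closed manifold $M$ is \textit{Anosov} if there are a continuous invariant splitting
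$$TM=E^s\oplus \R\dot\psi\oplus E^u$$
and constants $C,c>0$ such that
$$\left\|D\psi^t|_{E^s}\right\|\le Ce^{-ct},\qquad \left\|D\psi^{-t}|_{E^u}\right\|\le Ce^{-ct}\qquad (t\ge 0).$$
If $\dim M$ is even, then $E^s$ and $E^u$ have different dimensions. Among the algebraic flows classified by Tomter \cite{T70} this happens only for suspensions of diffeomorphisms. The \emph{generalized Verjovsky conjecture} predicted that any Anosov flow with $\dim E^s\neq\dim E^u$ is orbit equivalent to a suspension (see \cite[Question 1.10]{BBGR21} and \cite[Conjecture 8.4.18]{FH19}).

Fenley, Mann and Potrie \cite{FMP26} disproved the conjecture in dimension four, using circle bundles over closed hyperbolic $3$-manifolds $\Gamma\backslash\HH^3$. We call their examples \emph{Cannon--Thurston flows} (see Section~\ref{s.background}). Zhang \cite{Z26} lifted some of these flows to bundles with fiber $\T^{8k}$ and so obtained counterexamples in the dimensions $4+8k$. The same paper asks whether non-algebraic Anosov flows exist in every even dimension.

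To reach a dimension divisible by eight one needs a hyperbolic action of $\Gamma$ on a torus $\T^d$ with $d\equiv 4\pmod 8$, and there are two obstacles. The arithmetic groups of \cite{Z26} act on modules over a quaternion division algebra of dimension eight over $\Q$, so they only give multiples of eight. Moreover, we will see that the smallest candidate $d=4$ is impossible for every $\Gamma$.

We therefore replace the rigid action of $\Gamma$ on $\HH^3$ by a one-parameter family of reflection representations in $\Or(3,2)$. We evaluate this family at an algebraic unit all of whose Galois conjugates are admissible parameters. For a suitable cubic unit the invariant quadratic form is split, and the spin representation acts on a lattice of rank twelve. This leads to our main result.

\begin{thm}\label{t.main}
Let $n\neq 8$ be a positive multiple of four. There exists a smooth Anosov flow on a closed connected $n$-manifold, with
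$$\dim E^s=\frac n2,\qquad \dim E^u=\frac n2-1,$$
which is not orbit equivalent to a suspension. In particular, it is not orbit equivalent to an algebraic flow.
\end{thm}

The construction has three steps:
\begin{enumerate}
\item \textit{Reflection groups}: we write down a curve of representations in $\Or(3,2)$ of the reflection group of a compact hyperbolic cube (Proposition~\ref{p.family}).
\item \textit{Integral representations}: from two points of this curve we obtain hyperbolic actions on $\T^8$ and $\T^{12}$ (Theorem~\ref{t.rep}).
\item \textit{Torus bundles}: we use products of these actions to lift a Cannon--Thurston flow (Propositions~\ref{p.anosov} and~\ref{p.nosection}).
\end{enumerate}

The second step is a statement about matrix groups, which we record separately. Write $\sigma_1(A)\ge\sigma_2(A)\ge\dots$ for the singular values of a linear map $A$, and $|\gamma|$ for the word length in a finitely generated group $\Gamma$. We call a representation $\rho:\Gamma\to\GL_{2j}(\R)$ \emph{hyperbolic} if there is $c>0$ with
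\begin{equation}\label{e.hyperbolic}
\sigma_j(\rho(\gamma))\ge ce^{c|\gamma|}\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Applied to $\gamma^{-1}$, this inequality says that $\sigma_{j+1}(\rho(\gamma))\le c^{-1}e^{-c|\gamma|}$.

\begin{thm}[Hyperbolic integral representations]\label{t.rep}
There is a closed hyperbolic $3$-manifold whose fundamental group has a hyperbolic representation in $\SL_d(\Z)$ for every multiple $d\ge 8$ of four.
\end{thm}

No other value of $d$ is possible. Given a flow $\psi$ on a closed manifold $X$ and a representation $\rho:\pi_1X\to\GL_d(\Z)$, consider the flat torus bundle and the lifted flow
$$X_\rho=\pi_1X\backslash(\widetilde X\times\T^d),\qquad \psi_\rho^t[z,w]=[\widetilde\psi^{\,t}z,w].$$

\begin{thm}[Possible fibers]\label{t.fibers}
Let $\psi$ be a Cannon--Thurston flow on a $4$-manifold $X$ and let $\rho:\pi_1X\to\GL_d(\Z)$ be a representation with $d\ge1$. If $\psi_\rho$ is Anosov, then $d$ is a multiple of four and $d\geq 8$.
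\end{thm}

\begin{corol}\label{c.groups}
Let $d\ge1$. The fundamental group of some closed hyperbolic $3$-manifold has a hyperbolic representation in $\GL_d(\Z)$ if and only if $d\in\{8,12,16,\dots\}$.
\end{corol}

\begin{rem}[The remaining dimensions]
We do not answer the question of \cite{Z26} completely: the dimensions $n=8$ and $n=6,10,14,\dots$ are left open. By Theorem~\ref{t.fibers} they cannot be reached by flat torus bundles over four-dimensional Cannon--Thurston flows.
\end{rem}

\begin{example}
The smallest new flow has dimension $16$. Let $\eps$ be a root of $x^3-59x^2+51x-1$ and let $\OO_F$ be the ring of integers of $F=\Q(\eps)$. The fiber is the torus $(F\otimes_\Q\R)^4/\OO_F^4\cong\T^{12}$, and the monodromy lies in $\Sp_4(\OO_F)$. Each of the three real places of $F$ contributes two stable and two unstable directions. Together with the base this gives $\dim E^s=8$ and $\dim E^u=7$.
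\end{example}

\textbf{Related work:} lifting an Anosov flow to a torus bundle with arithmetic monodromy goes back to Tomter \cite{T70}. The method was studied in \cite{BBGR21} and applied to Cannon--Thurston flows by Zhang \cite{Z26}, whose paper is the closest to ours. Reflection groups in $\Or(p,2)$ were investigated by G.-S.~Lee and Marquis \cite{LM19}, and we use the later criterion of \cite{DGKLM25}. D.~H.~Lee \cite{L26} combined a Coxeter cube with a split form of signature $(3,3)$ to find closed hyperbolic $3$-manifold groups in $\SL_4(\Z)$. Our use of a cube and an exceptional isogeny is of the same kind, although by Corollary~\ref{c.groups} those representations cannot satisfy \eqref{e.hyperbolic}. The two topological arguments in the proof of Theorem~\ref{t.fibers} come from the theory of Anosov representations, see Tsouvalas \cite{Ts20} and Canary and Tsouvalas \cite{CaT20}.

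\medskip

\textbf{Plan of the article:} Section~\ref{s.background} collects the results that we quote. Sections~\ref{s.reflection}, \ref{s.integral} and~\ref{s.bundles} carry out the three steps above, and Theorem~\ref{t.main} is proved at the end of Section~\ref{s.bundles}. Section~\ref{s.fibers} contains the proofs of Theorem~\ref{t.fibers} and Corollary~\ref{c.groups}.

\section{Background}\label{s.background}

\subsection{Cannon--Thurston flows.}
Let $N=\Gamma\backslash\HH^3$ be a closed hyperbolic manifold. Suppose that $\Gamma$ acts on $S^1=\R/\Z$ by homeomorphisms and that $\kappa:S^1\to\partial\HH^3$ is continuous and equivariant. On $\HH^3\times S^1$ let $\varphi^t(p,x)$ be obtained by keeping $x$ fixed and moving $p$ at unit speed along the geodesic towards $\kappa(x)$. This flow commutes with the diagonal action of $\Gamma$, so it descends to the closed $4$-manifold
$$X=\Gamma\backslash(\HH^3\times S^1).$$

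\begin{defn}
A \emph{Cannon--Thurston flow} over $N$ is a continuous time change $\psi$ of $\varphi$ which, for some smooth structure on $X$, is a smooth Anosov flow with $\dim E^s=2$ and $\dim E^u=1$.
\end{defn}

\begin{otherthm}[{Fenley, Mann, Potrie \cite[Theorem 1.2 and Corollary 1.3]{FMP26}}]\label{t.fmp}
If a closed hyperbolic $3$-manifold $N$ carries a quasigeodesic pseudo-Anosov flow, then there is a Cannon--Thurston flow over $N$.
\end{otherthm}

The hypothesis holds if $N$ is orientable and fibers over the circle, because the suspension flow of the pseudo-Anosov monodromy is quasigeodesic \cite{CT07,Ze93}. By Agol's virtual fibering theorem \cite{A13}, it therefore holds for some finite cover of any closed hyperbolic $3$-manifold.

The universal cover of $X$ is $\HH^3\times\R$. We keep the names $\kappa$ and $\varphi$ for the lifted objects, and we note two elementary properties.

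\begin{lemma}\label{l.cover}
\begin{enumerate}
\item One has $\kappa([0,1])=\partial\HH^3$. Thus every oriented geodesic of $\HH^3$ is an orbit of $\varphi$ in some slice $\HH^3\times\{x\}$ with $x\in[0,1]$.
\item For every $R\ge0$ the group $\pi_1X$ acts cocompactly on the set of pairs $((p,x),(p',x'))$ with $d(p,p')\le R$ and $|x-x'|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.cover}]
The image of $\kappa$ is closed, non-empty and $\Gamma$-invariant, and $\Gamma$ acts minimally on $\partial\HH^3$. This gives (1). A deck transformation acts on $\HH^3$ by an isometry and on $\R$ by a lift of a circle homeomorphism. Such a lift preserves the relation $|x-x'|\le1$, so the set in (2) is invariant. The pairs whose first point lies in a given compact set form a compact set, and $X$ is compact. This gives (2).
\end{proof}

\subsection{Reflection groups.}
Let $W$ be a Coxeter group with generators $s_1,\dots,s_k$ and relations $s_i^2=(s_is_j)^{m_{ij}}=1$. If $a$ is a non-isotropic vector for a symmetric bilinear form, the reflection in $a$ is
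$$r_a(x)=x-2\frac{\langle x,a\rangle}{\langle a,a\rangle}\,a .$$
We use the following special case of the characterization of projective Anosov reflection groups in \cite{DGKLM25}.

\begin{otherthm}[Danciger, Gu\'eritaud, Kassel, Lee, Marquis]\label{t.dgklm}
Let $W$ be infinite, irreducible and word hyperbolic. Let $V$ be a finite-dimensional real vector space with a non-degenerate symmetric bilinear form, and let $a_1,\dots,a_k\in V$ satisfy $\langle a_i,a_i\rangle>0$. Assume that
\begin{enumerate}
\item for $i\ne j$ the number $\langle a_i,a_j\rangle/\sqrt{\langle a_i,a_i\rangle\langle a_j,a_j\rangle}$ equals $-\cos(\pi/m_{ij})$ if $m_{ij}<\infty$, and is strictly less than $-1$ if $m_{ij}=\infty$;
\item there is $x\in V$ with $\langle x,a_i\rangle<0$ for all $i$.
\end{enumerate}
Then $s_i\mapsto r_{a_i}$ defines a projective Anosov representation $r:W\to\GL(V)$. In particular, for any Euclidean norm on $V$ there is $c>0$ such that
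\begin{equation}\label{e.gap}
\frac{\sigma_1(r(w))}{\sigma_2(r(w))}\ge ce^{c|w|}\qquad\text{for all }w\in W.
\end{equation}
\end{otherthm}

\subsection{Singular values and domination.}
It is immediate from \eqref{e.hyperbolic} that the class of hyperbolic representations is closed under conjugation, direct sums and restriction to subgroups of finite index. We pass from singular values to invariant bundles with the following result of \cite{BG09}.

\begin{otherthm}[Bochi, Gourmelon]\label{t.bg}
Let $A$ be an automorphism of a Euclidean vector bundle, covering a homeomorphism of a compact metric space. Suppose that $\sigma_{j+1}(A^m_z)/\sigma_j(A^m_z)\le C\tau^m$ for some $C>0$ and $\tau<1$, all points $z$ and all $m\ge0$. Then the bundle has a continuous invariant splitting $E^+\oplus E^-$ with $\dim E^+=j$ which is dominated: for all large $m$ and all $z$,
$$\sigma_j\big(A^m_z|_{E^+}\big)\ge 2\,\sigma_1\big(A^m_z|_{E^-}\big).$$
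\end{otherthm}

\subsection{Quadratic forms and arithmetic groups.}\label{s.arithmetic}
Let $F$ be a number field with ring of integers $\OO_F$, and let $a,b\in F^*$. For a place $\nu$ of $F$, the Hilbert symbol $(a,b)_\nu$ is $1$ if the equation $ax^2+by^2=z^2$ has a non-zero solution in the completion $F_\nu$, and $-1$ otherwise. We need the following classical facts (see \cite{OM63}).
\begin{itemize}
\item[(H1)] $(a,b)_\nu=1$ if $a$ or $b$ is a square in $F_\nu$. The same holds if $\nu$ is a finite place not above $2$ at which $a$ and $b$ are units.
\item[(H2)] If $F_\nu=\Q_2$ and $a\equiv5\pmod 8$, then $(a,b)_\nu=(-1)^{\ord_\nu b}$.
\item[(H3)] $\prod_\nu(a,b)_\nu=1$.
\item[(H4)] If $(a,b)_\nu=1$ for all $\nu$, then the equation has a non-zero solution in $F$.
\end{itemize}
Finally, we recall how arithmetic groups behave under isogenies (see \cite[Theorem 4.1]{PR94}).

\begin{otherthm}[Borel]\label{t.borel}
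Let $\pi:G\to H$ be an isogeny of linear algebraic groups defined over a number field. Then $\pi$ maps every arithmetic subgroup of $G$ onto an arithmetic subgroup of $H$.
\end{otherthm}

\section{A curve of reflection groups}\label{s.reflection}

From now on $W$ denotes the Coxeter group with generators $s_1,\dots,s_6$ and exponents
$$m_{12}=m_{23}=m_{34}=3,\qquad m_{14}=m_{25}=m_{36}=\infty,$$
all other pairs of generators commuting. Its diagram is connected, so $W$ is irreducible.

\begin{lemma}\label{l.cube}
The group $W$ is the reflection group of a compact polyhedron in $\HH^3$. In particular, it is infinite and word hyperbolic.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.cube}]
Number the faces of a combinatorial cube so that the pairs of opposite faces are $\{1,4\}$, $\{2,5\}$ and $\{3,6\}$. Assign the angle $\pi/m_{ij}$ to the edge between the faces $i$ and $j$. By Andreev's theorem (see \cite{RHD07}), a cube with non-obtuse angles is realized by a compact hyperbolic polyhedron under two conditions: the angle sum at each vertex is greater than $\pi$, and the angle sum along each of the three belts of four faces is less than $2\pi$.

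The faces $1$ and $4$ have no common vertex. So at most two edges at any vertex have angle $\pi/3$, and the angle sum there is at least $7\pi/6$. The belts $\{1,2,4,5\}$, $\{2,3,5,6\}$ and $\{1,3,4,6\}$ cross the edges $12$, $23$ and $34$ respectively, so their angle sums are less than $2\pi$. By Poincar\'e's polyhedron theorem, the reflections in the faces generate a cocompact discrete group isomorphic to $W$.
\end{proof}

Let $F$ be a field of characteristic zero and let $\eps\in F\setminus\{0,-1,-4\}$. Put
\begin{equation}\label{e.parameters}
p=\eps+4,\qquad q=4+\frac4\eps,\qquad v=\frac{\eps+1}{2}+\frac2\eps,
\end{equation}
and equip $V=F^5$ with the non-degenerate form
\begin{equation}\label{e.form}
\langle x,y\rangle=\frac{x_1y_2+x_2y_1-x_3y_3}{18\eps}+\frac p2\,x_4y_4+\frac q2\,x_5y_5 .
\end{equation}
We consider the six vectors
\begin{align*}
a_1&=(-\eps-1,\;-2\eps-8,\;2\eps-4,\;0,\;0),& a_4&=(2\eps+2,\;\eps+4,\;2\eps-4,\;0,\;0),\\
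a_2&=(2\eps,\;-2\eps,\;-\eps,\;-1,\;0),& a_5&=(0,\;0,\;0,\;2,\;0),\\
a_3&=(2,\;-8,\;2,\;0,\;-1),& a_6&=(0,\;0,\;0,\;0,\;2).
\end{align*}

\begin{lemma}\label{l.gram}
The vectors $a_1,\dots,a_6$ span $V$, and their Gram matrix is
$$
B=\begin{pmatrix}
2&-1&0&-v&0&0\\
-1&2&-1&0&-p&0\\
0&-1&2&-1&0&-q\\
-v&0&-1&2&0&0\\
0&-p&0&0&2p&0\\
0&0&-q&0&0&2q
\end{pmatrix}.
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.gram}]
The determinant of $a_2,\dots,a_6$ is $-216\eps^2\ne0$. The entries of $B$ involving $a_5$ or $a_6$ can be read off from \eqref{e.form}. For $i,j\le4$ let $[ij]$ be the value of $x_1y_2+x_2y_1-x_3y_3$ on the pair $a_i,a_j$. Then
\begin{align*}
[11]=[44]&=4(\eps+1)(\eps+4)-4(\eps-2)^2=36\eps,\\
[22]&=-9\eps^2,\qquad [33]=-36,\\
[12]&=2\eps(\eps+1)-4\eps(\eps+4)+2\eps(\eps-2)=-18\eps,\\
[23]&=-16\eps-4\eps+2\eps=-18\eps,\\
[34]&=2(\eps+4)-16(\eps+1)-4(\eps-2)=-18\eps,\\
[13]&=8(\eps+1)-4(\eps+4)-4(\eps-2)=0,\\
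[24]&=2\eps(\eps+4)-4\eps(\eps+1)+2\eps(\eps-2)=0,\\
[14]&=-5(\eps+1)(\eps+4)-4(\eps-2)^2=-9(\eps^2+\eps+4)=-18\eps v.
\end{align*}
Divide by $18\eps$. The last two coordinates contribute only to $\langle a_2,a_2\rangle=-\eps/2+p/2=2$ and to $\langle a_3,a_3\rangle=-2/\eps+q/2=2$.
\end{proof}

\begin{prop}\label{p.family}
Let $F=\R$ and $\eps>0$. Then the form \eqref{e.form} has signature $(3,2)$, and $s_i\mapsto r_{a_i}$ defines a representation $r_\eps:W\to\Or(V)$ which satisfies \eqref{e.gap}.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p.family}]
For $\eps>0$ we have $p>4$, $q>4$ and $v\ge 5/2$. The signature is visible in \eqref{e.form}. We check the hypotheses of Theorem~\ref{t.dgklm}, using Lemmas~\ref{l.cube} and~\ref{l.gram}. The normalized products are $0$ if $m_{ij}=2$ and $-1/2$ if $m_{ij}=3$. For the three pairs with $m_{ij}=\infty$ they are $-v/2$, $-\sqrt p/2$ and $-\sqrt q/2$, and all of these are less than $-1$.

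The symmetric matrix $B$ is irreducible and its off-diagonal entries are non-positive. By the Perron--Frobenius theorem its smallest eigenvalue $\lambda$ has an eigenvector $(c_i)$ with positive entries. Since $\langle a_1+a_4,a_1+a_4\rangle=4-2v<0$, we have $\lambda<0$. Hence $x=\sum c_ia_i$ satisfies $\langle x,a_i\rangle=\lambda c_i<0$ for all $i$.
\end{proof}

\begin{rem}
Two features of this curve matter below: the entries of $B$ are Laurent polynomials in $\eps$, and every $\eps>0$ is allowed. So we can substitute an algebraic unit for $\eps$ and apply Proposition~\ref{p.family} to all its conjugates, provided that they are positive.
\end{rem}

\section{Hyperbolic integral representations}\label{s.integral}

In this section we prove Theorem~\ref{t.rep}. We first reduce it to an arithmetic condition on $\eps$, and then verify the condition in a quadratic and in a cubic field.

\begin{defn}\label{d.admissible}
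Let $F$ be a totally real number field and let $\eps\in F$. The pair $(F,\eps)$ is \emph{admissible} if
\begin{enumerate}
\item $\eps$ is a unit of $\OO_F$ which is positive under every real embedding,
\item $(\eps+1)/2\in\OO_F$, and
\item the equation $\eps(\eps+4)x^2+(\eps+1)y^2=z^2$ has a non-zero solution in $F$.
\end{enumerate}
\end{defn}

\begin{prop}\label{p.integral}
Let $(F,\eps)$ be admissible and let $k=[F:\Q]$. Then a subgroup of finite index in $W$ has a hyperbolic representation in $\SL_{4k}(\Z)$.
\end{prop}

\subsection{The spin representation.}
We recall the isogeny from $\Sp_4$ to the split orthogonal group in five variables. Let $e_1,\dots,e_4$ be the standard basis of $F^4$, and let $\Sp_4$ be the stabilizer of $\omega=e_1\wedge e_3+e_2\wedge e_4$. The wedge product is an invariant symmetric bilinear form on $\Lambda^2F^4$. The orthogonal complement $V_0$ of $\omega$ has the basis
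\begin{equation}\label{e.basis}
e_1\wedge e_2,\quad e_1\wedge e_4,\quad e_1\wedge e_3-e_2\wedge e_4,\quad e_2\wedge e_3,\quad e_3\wedge e_4 .
\end{equation}
It is the orthogonal sum of two hyperbolic planes and a line. The action on $V_0$ is an isogeny
$$\pi:\Sp_4\longrightarrow\SO(V_0),$$
defined over $\Q$, with kernel $\{\pm I\}$.

\begin{lemma}\label{l.spin}
For $g\in\Sp_4(\R)$ and the standard Euclidean norms one has
$$\frac{\sigma_1(\pi(g))}{\sigma_2(\pi(g))}=\sigma_2(g)^2 .$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.spin}]
Write $g=k_1\diag(s,t,s^{-1},t^{-1})k_2$ with $k_1,k_2\in\Sp_4(\R)\cap\Or(4)$ and $s\ge t\ge1$. Then $\sigma_2(g)=t$. The maps $\pi(k_i)$ are Euclidean isometries, and the diagonal matrix multiplies the vectors \eqref{e.basis} by
$$st\ \ge\ s/t\ \ge\ 1\ \ge\ t/s\ \ge\ 1/(st).$$
The ratio of the first two numbers is $t^2$.
\end{proof}

\begin{lemma}\label{l.split}
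If $(F,\eps)$ is admissible, there is an $F$-linear isomorphism $V\to V_0$ which multiplies the form by a non-zero constant.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.split}]
The first two coordinates in \eqref{e.form} span a hyperbolic plane. On its orthogonal complement the quadratic form, multiplied by $2\eps$, is
$$-\left(\frac{x_3}{3}\right)^2+\eps(\eps+4)\,x_4^2+(\eps+1)(2x_5)^2 .$$
By condition (3) this ternary form is isotropic, so it also contains a hyperbolic plane. Thus $V$, like $V_0$, is the orthogonal sum of two hyperbolic planes and a line. Multiply the form of $V$ by a constant so that the two lines become isometric. A multiple of a hyperbolic plane is a hyperbolic plane, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.integral}]
The reflections $r_{a_i}$ of $V=F^5$ define a representation $r:W\to\Or(V)$, because the relations of $W$ can be checked under one real embedding. Under a real embedding $\iota:F\to\R$ it becomes the representation $r_{\iota(\eps)}$ of Proposition~\ref{p.family}.

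By conditions (1) and (2), the numbers $p,q,v$ in \eqref{e.parameters} lie in $\OO_F$. By Lemma~\ref{l.gram},
$$2\frac{\langle a_j,a_i\rangle}{\langle a_i,a_i\rangle}\in\{2,\,0,\,-1,\,-p,\,-q,\,-v\}\subset\OO_F .$$
Hence $r(W)$ preserves the module $L=\sum\OO_Fa_i$. This module is finitely generated and spans $V$, so its stabilizer $\SO(L)$ is an arithmetic subgroup of $\SO(V)$. It contains the image of the subgroup of index two in $W$ formed by the words of even length.

By Lemma~\ref{l.split} we may identify $\SO(V)$ with $\SO(V_0)$ over $F$. Let $\Delta\subset\Sp_4(\OO_F)$ be the group of matrices congruent to $I$ modulo $3$. It does not contain $-I$, so $\pi$ is injective on $\Delta$. By Theorem~\ref{t.borel} the groups $\pi(\Delta)$ and $\SO(L)$ are commensurable. Therefore $W'=r^{-1}(\pi(\Delta))$ has finite index in $W$, and there is a homomorphism
$$\rho_F:W'\to\Sp_4(\OO_F)\qquad\text{with}\qquad \pi\circ\rho_F=r|_{W'} .$$

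Fix a real embedding $\iota$. As $\iota(\eps)>0$, the representation $\pi\circ\iota\rho_F$ satisfies \eqref{e.gap} by Proposition~\ref{p.family}. The identification of $V$ with $V_0$ and the passage to $W'$ only change the constant. By Lemma~\ref{l.spin}, the representation $\iota\rho_F:W'\to\Sp_4(\R)$ is hyperbolic.

Finally, $W'$ acts through $\rho_F$ on $\OO_F^4\cong\Z^{4k}$. Over $\R$ this action is the direct sum of the $k$ representations $\iota\rho_F$. So it is hyperbolic and has determinant one.
\end{proof}

\subsection{Two admissible pairs.}

\begin{lemma}\label{l.quadratic}
The pair $(\Q(\sqrt2),1)$ is admissible.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.quadratic}]
Conditions (1) and (2) are clear. The equation in (3) is $5x^2+2y^2=z^2$, which has the solution $(0,1,\sqrt2)$.
\end{proof}

\begin{lemma}\label{l.cubic}
Let $\eps$ be a root of $f(x)=x^3-59x^2+51x-1$. Then $F=\Q(\eps)$ is a totally real cubic field and $(F,\eps)$ is admissible.
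\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.cubic}]
Since $f(1)=-8$ and $f(-1)=-112$, the polynomial $f$ has no rational root and is irreducible. The values $f(0),f(1/2),f(1),f(59)$ have alternating signs, so all three roots are real and positive. Their product is $1$. This proves condition (1).

The number $\theta=(\eps-1)/2$ is a root of
$$g(x)=\tfrac18f(2x+1)=x^3-28x^2-16x-1 .$$
So $\theta\in\OO_F$, which proves condition (2).

For condition (3) put $a=\eps(\eps+4)$ and $b=\eps+1$. Their norms are
$$N_{F/\Q}(a)=-f(-4)=1213,\qquad N_{F/\Q}(b)=-f(-1)=2^4\cdot7,$$
and $1213$ is a prime congruent to $1$ modulo $3$. By (H4) it suffices to show that $(a,b)_\nu=1$ at every place $\nu$.

\emph{Real places.} Both $a$ and $b$ are positive, so (H1) applies.

\emph{Odd places.} Exactly two odd primes of $F$ divide $ab$, and at all other odd primes (H1) applies. The first divides $b$ and has residue field $\mathbb F_7$. There $\eps\equiv-1$, so $a\equiv-3\equiv2^2$. The second divides $\eps+4$ and has residue field $\mathbb F_{1213}$. There $b\equiv-3$, which is a non-zero square because $1213\equiv1\pmod3$. By Hensel's lemma, $a$ is a square in the first completion and $b$ is a square in the second. So (H1) applies at these two places as well.

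\emph{Places above $2$.} Modulo $2$ the polynomial $g$ is the product of the distinct irreducible factors $x+1$ and $x^2+x+1$. Hence there are exactly two places $\mathfrak p,\mathfrak q$ above $2$, where $F_{\mathfrak p}=\Q_2$ and $\mathfrak q$ has residue field $\mathbb F_4$. Since $N_{F/\Q}(\theta+1)=-g(-1)=14$, we have $\ord_{\mathfrak p}(\theta+1)=1$. Thus in $F_{\mathfrak p}$
$$\ord_{\mathfrak p}b=2,\qquad \eps\equiv3\pmod 8,\qquad a\equiv 3\cdot 7\equiv5\pmod 8 .$$
By (H2) we get $(a,b)_{\mathfrak p}=1$. The only place left is $\mathfrak q$, and $(a,b)_{\mathfrak q}=1$ follows from (H3).
\end{proof}

\begin{rem}
For $F=\Q$, condition (1) forces $\eps=1$, and $5x^2+2y^2=z^2$ has no non-zero rational solution. This agrees with the exclusion of $d=4$ in Corollary~\ref{c.groups}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t.rep}]
By Proposition~\ref{p.integral} and Lemmas~\ref{l.quadratic} and~\ref{l.cubic}, two subgroups of finite index in $W$ have hyperbolic representations in $\SL_8(\Z)$ and $\SL_{12}(\Z)$ respectively. By Selberg's lemma their intersection contains a torsion-free subgroup $\Gamma$ of finite index. By Lemma~\ref{l.cube}, $\Gamma\backslash\HH^3$ is a closed hyperbolic manifold. Every multiple $d\ge8$ of four has the form $8l$ or $8l+12$ with $l\ge0$. So a direct sum of copies of the two representations of $\Gamma$ has dimension $d$, and it is hyperbolic.
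\end{proof}

\section{Anosov flows on torus bundles}\label{s.bundles}

Throughout this section $\psi$ is a Cannon--Thurston flow on $X=\Gamma\backslash(\HH^3\times S^1)$. We regard representations of $\Gamma$ as representations of $\pi_1X$ through the projection $\pi_1X\to\Gamma$.

For any $\rho:\pi_1X\to\GL_d(\Z)$, the space $X_\rho$ is a closed connected smooth manifold of dimension $4+d$, and $\psi_\rho$ is a smooth flow. The product structure of $\widetilde X\times\T^d$ gives an invariant splitting
\begin{equation}\label{e.splitting}
TX_\rho=\mathcal H\oplus\mathcal V
\end{equation}
into a horizontal and a vertical bundle. The bundle $\mathcal H$ is the pull-back of $TX$, and $D\psi_\rho^t$ acts on it as $D\psi^t$. The bundle $\mathcal V$ is the pull-back of the flat bundle
$$E_\rho=\pi_1X\backslash(\widetilde X\times\R^d),$$
and $D\psi_\rho^t$ acts on it by the parallel transport $A^t$ along the orbits of $\psi$.

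The next proposition is the lifting construction of \cite{T70,BBGR21,Z26}, stated for an arbitrary hyperbolic representation.

\begin{prop}\label{p.anosov}
If $\rho:\Gamma\to\SL_{2j}(\Z)$ is hyperbolic, then $\psi_\rho$ is an Anosov flow with $\dim E^s=j+2$ and $\dim E^u=j+1$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p.anosov}]
Choose a continuous family of Euclidean norms $|\cdot|_p$ on $\R^d$, for $p\in\HH^3$ and $d=2j$, such that $|\rho(\gamma)w|_{\gamma p}=|w|_p$. It defines a metric on $E_\rho$. Let $z\in X$ be represented by $(p_0,x)\in\HH^3\times S^1$, and let $(p_t,x)$ be the lifted orbit of $\psi$. Then $A^t_z$ is the identity map from $(\R^d,|\cdot|_{p_0})$ to $(\R^d,|\cdot|_{p_t})$.

The point $p_t$ moves strictly monotonically along a geodesic. The distance $d(p_0,p_1)$ is a positive continuous function of $z\in X$, so it has a lower bound $\delta>0$. Consequently $d(p_0,p_m)\ge\delta m$ for all integers $m\ge0$.

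Fix a compact set $D\subset\HH^3$ with $\Gamma D=\HH^3$, and choose $\gamma_m\in\Gamma$ with $p_m\in\gamma_mD$. Up to a uniformly bounded factor, the singular values of $A_z^m$ are those of $\rho(\gamma_m^{-1}\gamma_0)$. By the \v{S}varc--Milnor lemma the word length of $\gamma_m^{-1}\gamma_0$ grows at least linearly in $m$, uniformly in $z$. So \eqref{e.hyperbolic} gives $c>0$ with
\begin{equation}\label{e.cocycle}
\sigma_j(A^m_z)\ge ce^{cm},\qquad \sigma_{j+1}(A^m_z)\le c^{-1}e^{-cm}\qquad(z\in X,\ m\ge0).
\end{equation}

Theorem~\ref{t.bg} provides a dominated splitting $E_\rho=E^+\oplus E^-$ for $A^1$ into bundles of rank $j$. Change the metric so that $E^+$ and $E^-$ are orthogonal, which preserves \eqref{e.cocycle} with a smaller $c$. The singular values of $A^m_z$ are now those of its two restrictions. By domination, for large $m$,
$$\sigma_j\big(A_z^m|_{E^+}\big)=\sigma_j(A^m_z),\qquad \sigma_1\big(A_z^m|_{E^-}\big)=\sigma_{j+1}(A^m_z).$$
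Thus $E^+$ is uniformly expanded and $E^-$ is uniformly contracted. In particular $E^-$ and $E^+$ consist of the vectors which tend to zero in the future and in the past respectively, so they are invariant under every $A^t$. The proposition now follows from \eqref{e.splitting} and the Anosov splitting of $\psi$.
\end{proof}

That $\psi$ is not a suspension is shown in \cite{FMP26}. The following argument covers the lifted flows too.

\begin{prop}\label{p.nosection}
Neither $\psi$ nor any of the flows $\psi_\rho$ is orbit equivalent to a suspension.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p.nosection}]
A flow which is orbit equivalent to a suspension has a continuous map to $\R/\Z$ that is strictly increasing along its orbits. The zero section of $X_\rho$ is invariant and carries the flow $\psi$. So in either case we would obtain such a map on $X$. Lift it to $h:\HH^3\times\R\to\R$. For every deck transformation $g$ the difference $h\circ g-h$ is constant.

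The function $h\circ\varphi^1-h$ descends to a positive continuous function on $X$, so it has a lower bound $\delta>0$. By Lemma~\ref{l.cover}(2), the differences $h(p,x)-h(p,x')$ with $x,x'\in[0,1]$ are uniformly bounded.

Let $\ell:\R\to\HH^3$ be a geodesic of unit speed. By Lemma~\ref{l.cover}(1) there are $x,x'\in[0,1]$ with $\kappa(x)=\ell(+\infty)$ and $\kappa(x')=\ell(-\infty)$. For all integers $m\ge0$ we get
$$h(\ell(m),x)\ge h(\ell(0),x)+m\delta,\qquad h(\ell(m),x')\le h(\ell(0),x')-m\delta .$$
So $h(\ell(m),x)-h(\ell(m),x')$ is unbounded, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\Gamma$ be the group of Theorem~\ref{t.rep}. After passing to a subgroup of finite index, we may assume by \cite{A13} and Theorem~\ref{t.fmp} that there is a Cannon--Thurston flow $\psi$ over $\Gamma\backslash\HH^3$. The representations of Theorem~\ref{t.rep} remain hyperbolic on this subgroup.

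For $n=4$ take $\psi$ itself. For $n\ge12$ choose a hyperbolic representation $\rho:\Gamma\to\SL_{n-4}(\Z)$. By Proposition~\ref{p.anosov} with $j=n/2-2$, the flow $\psi_\rho$ is Anosov with $\dim E^s=n/2$ and $\dim E^u=n/2-1$. By Proposition~\ref{p.nosection} it is not orbit equivalent to a suspension. Since algebraic Anosov flows in even dimension are suspensions \cite{T70}, it is not orbit equivalent to an algebraic flow.
\end{proof}

\begin{rem}
The flows of Theorem~\ref{t.main} can be chosen volume preserving. Indeed, $\psi$ is transitive by a theorem of Verjovsky \cite{V74}, so by Asaoka \cite{As08} it is orbit equivalent to a smooth volume preserving Anosov flow. We may use that flow as the base, and the monodromy preserves the Haar measure of the fiber.
\end{rem}

\section{Restrictions on the fiber}\label{s.fibers}

We now prove Theorem~\ref{t.fibers}. Let $\psi$ be any Cannon--Thurston flow on a $4$-manifold $X$, and let $\rho:\pi_1X\to\GL_d(\Z)$ with $d\ge1$ be such that $\psi_\rho$ is Anosov. We do not assume that $\rho$ factors through $\Gamma$.

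The projection onto $\mathcal V$ in \eqref{e.splitting} is bounded, commutes with $D\psi^t_\rho$ and kills the flow direction. So it maps the stable and unstable bundles into themselves. Restricting to the zero section, we obtain a continuous invariant splitting $E_\rho=E^+\oplus E^-$ into a uniformly expanded and a uniformly contracted bundle.

A metric on $E_\rho$ is an equivariant family of norms $|\cdot|_{(p,x)}$ on $\R^d$, indexed by $\HH^3\times\R$. By Lemma~\ref{l.cover}(2), the norms at $(p,x)$ and $(p',x')$ are uniformly comparable whenever $d(p,p')$ is bounded and $x,x'\in[0,1]$. For $\xi\in\partial\HH^3$ choose a geodesic ray $\ell$ towards $\xi$ and set
$$P(\xi)=\left\{w\in\R^d\;\big|\;|w|_{(\ell(t),0)}\to0\text{ as }t\to\infty\right\}.$$
This subspace does not depend on the ray. It also does not change if $0$ is replaced by another point of $[0,1]$.

\begin{lemma}\label{l.transverse}
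For $\xi\ne\eta$ one has $\R^d=P(\xi)\oplus P(\eta)$. Hence $d=2j$, every $P(\xi)$ has dimension $j$, and $\xi\mapsto P(\xi)$ is continuous.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.transverse}]
Choose $x\in[0,1]$ with $\kappa(x)=\xi$. The geodesic from $\eta$ to $\xi$ is an orbit in $\HH^3\times\{x\}$. Along this orbit $E^-=P(\xi)$ and $E^+=P(\eta)$, so the two subspaces are complementary. Applying this to three distinct points shows that all $P(\xi)$ have dimension $d/2$. The orbit depends continuously on $\eta$ and the bundle $E^+$ is continuous, so $P$ is continuous on $\partial\HH^3\setminus\{\xi\}$. As $\xi$ is arbitrary, $P$ is continuous everywhere.
\end{proof}

The first restriction is the parity obstruction for Anosov representations (compare \cite{Ts20}).

\begin{lemma}\label{l.parity}
The number $j$ is even.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.parity}]
Fix two distinct points $\xi_0,\xi_\infty\in\partial\HH^3$ and bases of $P(\xi_0)$ and $P(\xi_\infty)$. For $\xi\ne\xi_\infty$ the subspace $P(\xi)$ is the graph of a linear map $P(\xi_0)\to P(\xi_\infty)$. Its matrix $M(\xi)$ is a $j\times j$ matrix which depends continuously on $\xi$. By Lemma~\ref{l.transverse},
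$$\det\big(M(\xi)-M(\eta)\big)\neq0\qquad\text{for }\xi\ne\eta .$$
The ordered pairs of distinct points in the plane $\partial\HH^3\setminus\{\xi_\infty\}$ form a connected space, so this determinant has constant sign. Exchanging $\xi$ and $\eta$ multiplies it by $(-1)^j$. Therefore $j$ is even.
\end{proof}

The second restriction uses the invariant lattice.

\begin{lemma}\label{l.four}
The number $j$ is not equal to $2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.four}]
Suppose that $j=2$. Let $S^3\subset\R^4$ be the standard unit sphere and consider
$$Z=\left\{(\xi,w)\in\partial\HH^3\times S^3\;\big|\;w\in P(\xi)\right\}.$$
This is a circle bundle over a $2$-sphere, hence a closed $3$-manifold. By Lemma~\ref{l.transverse} the projection $Z\to S^3$ is injective. Its image is compact, and it is open by invariance of domain, so the projection is onto. Thus the planes $P(\xi)$ cover $\R^4$. In particular, some $P(\xi)$ contains a vector $w\in\Z^4\setminus\{0\}$, and the norm of $w$ tends to zero along a ray towards $\xi$.

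On the other hand, the function
$$(p,x)\longmapsto\min\left\{|w'|_{(p,x)}\;\big|\;w'\in\Z^4\setminus\{0\}\right\}$$
is positive and continuous. It is invariant under $\pi_1X$ because $\rho$ preserves $\Z^4$. As $X$ is compact, it is bounded away from zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fibers}]
By Lemmas~\ref{l.transverse}, \ref{l.parity} and~\ref{l.four}, we have $d=2j$ with $j$ even and $j\ne2$. Since $d\ge1$, the number $d$ is a multiple of four and at least eight.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.groups}]
The listed values occur by Theorem~\ref{t.rep}. Conversely, let $\rho$ be a hyperbolic representation in $\GL_d(\Z)$ of a closed hyperbolic $3$-manifold group. Pass to a finite cover on which $\rho$ has determinant one and over which there is a Cannon--Thurston flow $\psi$. By Proposition~\ref{p.anosov} the flow $\psi_\rho$ is Anosov, and Theorem~\ref{t.fibers} applies.
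\end{proof}

\end{document}
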